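\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\DW}{\operatorname{DW}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The Dunkl--Williams and Lifshitz constants of $L_p$]
{Sharp Norm Inequalities in $L_p$:\\ The Dunkl--Williams and Lifshitz Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Dunkl--Williams constant of $L_p$. For $1<p<\infty$ and
nonzero $x,y\in L_p$, we prove that
\[
 \left\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\right\|
 \leq 2C_p\,\frac{\|x-y\|}{\|x\|+\|y\|},
\]
where, with $q$ conjugate to $p$,
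\[
 C_p=\max_{0\leq\alpha\leq1}
 \bigl(\alpha^{p-1}+(1-\alpha)^{p-1}\bigr)^{1/p}
 \bigl(\alpha^{q-1}+(1-\alpha)^{q-1}\bigr)^{1/q}.
\]
The constant is optimal in every dimension at least two. For $p\neq2$, it is
never attained at distinct vectors.

We also compute the Lifshitz constant of infinite-dimensional $L_p$-spaces and
the rectangular constant of $L_p$-spaces of dimension at least two. All three
results hold for real and complex scalars and for the Schatten classes. The
proofs integrate scalar inequalities containing a correction term of integral
zero, following a recent estimate of Fradelizi, Manui, Ndiaye, and Zvavitch for
the normalized duality map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper belongs to the study of sharp two-vector inequalities in $L_p$, a
subject that goes back to Clarkson and Hanner. Its starting point is an
inequality of Dunkl and Williams \cite{DW}: any nonzero vectors $x,y$ of a
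normed space satisfy
\begin{equation}\label{eq:DW-classical}
 \left\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\right\|
 \leq 4\,\frac{\|x-y\|}{\|x\|+\|y\|}.
\end{equation}
They observed that $4$ can be replaced by $2$ in an inner product space. Kirk
and Smiley \cite{KS} showed that this is possible in no other normed space.

In their work on projections of $L_p$-zonoids, Fradelizi, Manui, Ndiaye, and
Zvavitch \cite[Section~2.2 and Appendix~A]{FMNZ} proved a sharp analogue of
\eqref{eq:DW-classical} for the normalized duality map $J$ of $\ell_p^m$:
\[
 \|J(x)-J(y)\|_q\leq
 2\left(\frac{\|x-y\|_p}{\|x\|_p+\|y\|_p}\right)^{p-1},
 \qquad 1<p\leq2.
\]
Their proof sums a scalar inequality over the coordinates $(s,t)$ of two unit
vectors. The scalar inequality contains a multiple of $|s|^p-|t|^p$, and this
term disappears in the sum. We apply that idea to two problems not treated in
\cite{FMNZ}. The first is the best constant in \eqref{eq:DW-classical} itself.
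The second concerns orthogonal vectors and comes from metric fixed point theory.

Throughout, $1<p<\infty$, $\frac1p+\frac1q=1$, and
$\phi(t)=|t|^{p-1}\sgn(t)$. By a \emph{standard $p$-space} we mean a real or
complex space $L_p(\nu)$, or the Schatten class $S_p$ of a real or complex
Hilbert space. We always assume that its dimension over its own scalar field is
at least two.

\subsection{Inequalities for normalized vectors.}
The \emph{Dunkl--Williams constant} $\DW(X)$ of a normed space $X$ is the
smallest number that can replace $4$ in \eqref{eq:DW-classical}. It was
introduced by Jim\'enez-Melado, Llorens-Fuster, and Mazcu\~n\'an-Navarro
\cite{JLM}, who related it to convexity, smoothness, and normal structure.

\begin{ques}\label{ques:DW}
What is the value of $\DW(L_p)$ for $1<p<\infty$?
\end{ques}

The value is $2$ for $p=2$, and it is $4$ at the endpoints $p=1$ and $p=\infty$.
In between, \cite{JLM} gives general estimates, such as the upper bound by $2$
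plus the James constant of the space. Exact values have been found for some
particular planes by Mizuguchi, Saito, and Tanaka \cite{MST} and by Alonso and
Mart\'in \cite{AM}. Mizuguchi \cite{Miz} expressed $\DW(X)$ in terms of
isosceles orthogonality, and duality is studied in \cite{Dual}. To our knowledge,
Question~\ref{ques:DW} has remained open for every $p\neq2$, even in dimension
two.

Our answer involves the number
\begin{equation}\label{eq:Cp}
 C_p=\max_{0\leq\alpha\leq1}
 \bigl(\alpha^{p-1}+(1-\alpha)^{p-1}\bigr)^{1/p}
 \bigl(\alpha^{q-1}+(1-\alpha)^{q-1}\bigr)^{1/q}.
\end{equation}
Franchetti \cite{Fra} identified it as the norm of $f\mapsto f-\int f$ on
$L_p[0,1]$ and related it to the radial projection onto the unit ball; see also
\cite{SS}. H\"older's inequality and its equality case show that $C_2=1$ and
that $C_p>1$ for $p\neq2$.

\begin{restatable}{theorem}{DWThm}\label{thm:DW}
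Let $X$ be a standard $p$-space. Then $\DW(X)=2C_p$. If $p\neq2$, then
\[
 \left\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\right\|
 <2C_p\,\frac{\|x-y\|}{\|x\|+\|y\|}
\]
for all distinct nonzero $x,y\in X$.
\end{restatable}

For example,
\[
 \DW(L_3)=\DW(L_{3/2})=\tfrac23\bigl(17+7\sqrt7\bigr)^{1/3}=2.19\ldots,
\]
while the bound through the James constant is $2+2^{2/3}=3.58\ldots$.

The lower bound in Theorem~\ref{thm:DW} is Franchetti's computation, applied to
pairs with $y$ close to $x$. The new point is that no other pair is worse. This
is a special feature of $L_p$. In a non-Euclidean plane with symmetric Birkhoff
orthogonality, the radial projection is nonexpansive \cite{dFK}, yet the
Dunkl--Williams constant exceeds $2$ by \cite{KS}.

\subsection{Inequalities for orthogonal vectors.}
Let $M$ be a metric space, and denote its closed balls by $B(x,r)$. Call $b>0$
\emph{admissible} if there is $a>1$ with the following property: whenever
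$x,y\in M$ and $d(x,y)>r>0$, some $z\in M$ satisfies
\begin{equation}\label{eq:lens}
 B(x,br)\cap B(y,ar)\subset B(z,r).
\end{equation}
The \emph{Lifshitz constant} $\kappa(M)$ is the supremum of the admissible
numbers. For a Banach space $X$, one also defines $\kappa_0(X)$ as the infimum of
$\kappa(K)$ over all nonempty closed bounded convex sets $K\subset X$.
Lifshitz \cite{Lif} proved that a self-map of a bounded complete metric space
$M$ has a fixed point if all its iterates are $k$-Lipschitz for one
$k<\kappa(M)$; see also \cite[Chapter~16]{GK}.

\begin{ques}\label{ques:Lif}
What are the values of $\kappa(L_p)$ and $\kappa_0(L_p)$?
\end{ques}

Both are $\sqrt2$ when $p=2$. For other exponents, the inequalities of Lim
\cite{Lim} and of Lim, Xu, and Xu \cite{LXX} lead to lower bounds, among them
$\sqrt p$ for $p<2$ and $(4/3)^{1/4}$ for $p=4$. We refer to \cite{ADL,DX} for
the problem of computing these constants. We are not aware of an earlier exact
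value for any $p\neq2$.

For $0<\alpha<1$, let $\Omega_\alpha$ be the two-point probability space with
masses $\alpha$ and $1-\alpha$. We write functions on it as pairs, and set
\[
 N_\alpha=\bigl(\alpha(1-\alpha)^p+(1-\alpha)\alpha^p\bigr)^{1/p},
 \qquad
 \xi_\alpha=\frac{(1-\alpha,\,-\alpha)}{N_\alpha}.
\]
Thus $\E\xi_\alpha=0$ and $\|\xi_\alpha\|_p=1$.

\begin{restatable}{theorem}{LifThm}\label{thm:Lif}
Let $X$ be an infinite-dimensional standard $p$-space. Then
$\kappa(X)=\kappa_0(X)=\kappa_p$, where
\[
 \kappa_p=\min_{0<\alpha<1}
 \frac{\bigl(\alpha(N_\alpha+1-\alpha)^p
 +(1-\alpha)|N_\alpha-\alpha|^p\bigr)^{1/p}}{N_\alpha}.
\]
\end{restatable}

For $p=4$, the substitution $m=\E\xi_\alpha^2$ gives
\[
 \kappa_4^4=\min_{0<m\leq1}\Bigl(2+6m-4\sqrt{m-m^3}\Bigr)=1.341\ldots>\tfrac43 .
\]
Theorem~\ref{thm:Lif} gives the exact reach of Lifshitz's theorem in these
spaces. It does not give the optimal threshold for the existence of fixed
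points: for some exponents, the method of Casini and Maluta \cite{CM} allows a
larger $k$.

The proof rests on a sharp inequality for Birkhoff orthogonal vectors. We write
$x\perp y$ if $\|x+ty\|\geq\|x\|$ for every $t\in\R$. The same inequality
determines Joly's \emph{rectangular constant} \cite{Jol},
\[
 \mu(X)=\sup\left\{\frac{\|x\|+\|y\|}{\|x+y\|}:\ x\neq0,\ x\perp y\right\}.
\]

\begin{ques}\label{ques:rect}
What is the value of $\mu(L_p)$?
\end{ques}

The value for $p=2$ is $\sqrt2$. Upper estimates for other exponents were
obtained by Baronti, Casini, and Papini \cite{BCP}.

\begin{restatable}{theorem}{RectThm}\label{thm:rect}
Let $X$ be a standard $p$-space. Then
\[
 \mu(X)=\sup_{0<\alpha<1}
 \left(\frac{(\alpha+N_\alpha)^q}{\alpha^{q-1}}
 +\frac{|1-\alpha-N_\alpha|^q}{(1-\alpha)^{q-1}}\right)^{1/q}.
\]
\end{restatable}

Section~\ref{sec:normalized} treats normalized vectors and contains the proof of
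Theorem~\ref{thm:DW}. Section~\ref{sec:orthogonal} treats orthogonal vectors and
contains the proofs of Theorems~\ref{thm:Lif} and~\ref{thm:rect}. The scalar
estimate needed there is proved in the appendix.

\section{Inequalities for normalized vectors in \texorpdfstring{$L_p$}{Lp}}
\label{sec:normalized}

\subsection{Reduction to real functions}
The following known facts let us work with real-valued functions in both
sections.

\begin{lemma}\label{lem:planes}
Let $X$ be a standard $p$-space.
\begin{enumerate}
\item[(i)] Every two-dimensional real subspace of $X$ is linearly isometric to a
subspace of a real $L_p$-space.
\item[(ii)] The space $X$ contains real $\ell_p^2$ isometrically. If $X$ is
infinite-dimensional, then for every $n$ there is a real-linear projection of
norm one from $X$ onto an isometric copy of real $\ell_p^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For complex $L_p(\nu)$, part (i) follows from the identity
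\[
 |z|^p=c\int_0^{2\pi}|\operatorname{Re}(e^{i\theta}z)|^p\,d\theta,
 \qquad z\in\mathbb C,
\]
in which $c$ depends only on $p$. For $S_p$, part (i) is a theorem of
Hein\"avaara \cite{Hei}.

For (ii) in $L_p(\nu)$, take $n$ disjoint sets of finite positive measure. Send
$f$ to the function that equals the average of $\operatorname{Re}f$ on each of
these sets and vanishes elsewhere. In $S_p$, take orthonormal vectors
$e_1,\ldots,e_n$ and send $T$ to
$\sum_j\operatorname{Re}\langle Te_j,e_j\rangle\,e_j\otimes e_j$. Both maps are
contractive projections onto copies of real $\ell_p^n$, and $n=2$ is always
possible.
\end{proof}

\subsection{The scalar inequality}
In \cite{FMNZ}, the coefficient of the correction term is explicit. Here we
obtain it by separating two families of constraints. The comparison between the
families depends on the odd function
\[
 h(b)=|1+b|^p-|1-b|^p,
\]
which is positive for $b>0$.

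\begin{lemma}\label{lem:h}
For $b_1,b_2>0$,
\[
 \frac{h(b_1)}{h(b_2)}\geq
 \min\left\{\frac{b_1}{b_2},\left(\frac{b_1}{b_2}\right)^{p-1}\right\}.
\]
The inequality is strict if $p\neq2$ and $b_1\neq b_2$.
\end{lemma}

\begin{proof}
If $p=2$, then $h(b)=4b$ and equality holds. Equality also holds if $b_1=b_2$.
Assume that $p\neq2$ and $b_1\neq b_2$.

The function $h$ is continuously differentiable. For $b>0$ with $b\neq1$,
\[
 h''(b)=p(p-1)\bigl((1+b)^{p-2}-|1-b|^{p-2}\bigr)
\]
has the sign of $p-2$. Hence $h$ is strictly convex or strictly concave on
$[0,\infty)$. Since $h(0)=0$, the function $g(b)=h(b)/b$ is strictly monotone on
$(0,\infty)$. Moreover, $h(b)=b^ph(1/b)$, so
\[
 \frac{h(b)}{b^{p-1}}=g(1/b).
\]
By monotonicity, either $g(b_1)>g(b_2)$ or $g(1/b_1)>g(1/b_2)$. The first
alternative says that $h(b_1)/h(b_2)>b_1/b_2$. The second says that
$h(b_1)/h(b_2)>(b_1/b_2)^{p-1}$.
\end{proof}

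\begin{lemma}\label{lem:two-point}
Let $r,s>0$ and $\theta_0=\min\{r/s,(r/s)^{p-1}\}$. For every
$\theta\geq\theta_0$,
\begin{equation}\label{eq:two-point}
 1+\theta\leq C_p^p\bigl(|1-r|^p+\theta(1+s)^p\bigr).
\end{equation}
The inequality is strict if $\theta>\theta_0$ or if $r=s$.
\end{lemma}

\begin{proof}
Since $C_p^p(1+s)^p>1$, the right-hand side minus the left-hand side is strictly
increasing in $\theta$. It therefore suffices to consider the two possible values
of $\theta_0$. In both cases we use the identity
\begin{equation}\label{eq:identity}
 r+s=s(1-r)+r(1+s).
\end{equation}

\smallskip\noindent\textbf{Case 1:} Suppose that $\theta=r/s$. By
\eqref{eq:identity} and the strict convexity of $|\cdot|^p$,
\[
 r+s<s|1-r|^p+r(1+s)^p.
\]
Dividing by $s$ and using $C_p\geq1$, we obtain \eqref{eq:two-point} with strict
inequality. This also covers the assertion for $r=s$.

\smallskip\noindent\textbf{Case 2:} Suppose that $\theta=(r/s)^{p-1}$. Write
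$s=s^{1/q}s^{1/p}$ and $r=r^{1/q}r^{1/p}$ in the coefficients on the right-hand
side of \eqref{eq:identity}. H\"older's inequality gives
\[
 r+s\leq\bigl(s^{p-1}|1-r|^p+r^{p-1}(1+s)^p\bigr)^{1/p}
 \bigl(r^{q-1}+s^{q-1}\bigr)^{1/q}.
\]
On the other hand, \eqref{eq:Cp} with $\alpha=r/(r+s)$ gives
\[
 \bigl(r^{p-1}+s^{p-1}\bigr)^{1/p}\bigl(r^{q-1}+s^{q-1}\bigr)^{1/q}
 \leq C_p(r+s).
\]
Combining the two estimates, we get
\[
 r^{p-1}+s^{p-1}\leq C_p^p\bigl(s^{p-1}|1-r|^p+r^{p-1}(1+s)^p\bigr).
\]
Division by $s^{p-1}$ yields \eqref{eq:two-point}.
\end{proof}

\begin{prop}\label{prop:scalar}
For every $t\in\R$, there is $\gamma\in\R$ such that
\begin{equation}\label{eq:scalar}
 |a|^p\leq C_p^p|a+tb|^p-\gamma\bigl(|a+b|^p-|a-b|^p\bigr),
 \qquad a,b\in\R.
\end{equation}
If $p\neq2$ and $t\neq0$, the inequality is strict throughout at least one of
the sets $\{ab\geq0\}\setminus\{(0,0)\}$ and $\{ab\leq0\}\setminus\{(0,0)\}$.
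\end{prop}

\begin{proof}
For $t=0$, take $\gamma=0$. Replacing $b$ by $-b$ changes the signs of $t$ and
$\gamma$, so we may assume that $t>0$.

If $ab=0$, the correction term vanishes and \eqref{eq:scalar} holds for every
$\gamma$. It is then strict provided that $p\neq2$ and $(a,b)\neq(0,0)$.

If $ab\neq0$, homogeneity allows us to take $a=1$. Write $b=-r/t$ when $b<0$ and
$b=s/t$ when $b>0$. Then \eqref{eq:scalar} becomes, respectively,
\[
 F(r):=\frac{1-C_p^p|1-r|^p}{h(r/t)}\leq\gamma
 \qquad\text{and}\qquad
 \gamma\leq G(s):=\frac{C_p^p(1+s)^p-1}{h(s/t)}.
\]
Fix $r,s>0$ and put $\theta=h(r/t)/h(s/t)$. By Lemma~\ref{lem:h}, we have
$\theta\geq\min\{r/s,(r/s)^{p-1}\}$. Lemma~\ref{lem:two-point} therefore gives
\[
 1-C_p^p|1-r|^p\leq\theta\bigl(C_p^p(1+s)^p-1\bigr),
\]
which is the inequality $F(r)\leq G(s)$. Since $G>0$, the number
$\gamma=\inf_{s>0}G(s)$ is finite, and it satisfies both families of constraints.

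If $p\neq2$, the strictness assertions of the two lemmas show that $F(r)<G(s)$
for all $r,s>0$. Hence $\gamma$ cannot be both a value of $F$ and a value of $G$.
This proves the last assertion.
\end{proof}

\subsection{The Dunkl--Williams constant}

\DWThm*

\begin{proof}
We start with the upper bound. Let $x,y\in X$ be nonzero. By
Lemma~\ref{lem:planes}, we may regard them as elements of a real $L_p$-space. Set
\[
 u=\frac{x}{\|x\|},\quad v=\frac{y}{\|y\|},\quad
 a=\frac{u-v}{2},\quad b=\frac{u+v}{2},\quad
 t=\frac{\|x\|-\|y\|}{\|x\|+\|y\|}.
\]
Then
\[
 a+b=u,\qquad a-b=-v,\qquad a+tb=\frac{x-y}{\|x\|+\|y\|}.
\]
We apply Proposition~\ref{prop:scalar} to the values of $a$ and $b$ at each point
and integrate. The correction term has integral
$\gamma(\|u\|^p-\|v\|^p)=0$. Thus
\begin{equation}\label{eq:integrated}
 \|a\|\leq C_p\|a+tb\|,
\end{equation}
and $\DW(X)\leq2C_p$.

Next, let $p\neq2$ and $x\neq y$. If $t=0$, then $a\neq0$, and
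\eqref{eq:integrated} is strict because $C_p>1$. Suppose that $t\neq0$ and that
equality holds in \eqref{eq:integrated}. Then equality holds in \eqref{eq:scalar}
almost everywhere. By Proposition~\ref{prop:scalar}, the product $ab$ has one
fixed nonzero sign almost everywhere on the set where $(a,b)\neq(0,0)$. This set
has positive measure because $a+b=u$. The function $|a+b|^p-|a-b|^p$ has the
sign of $ab$, so its integral is nonzero. This contradicts $\|u\|=\|v\|$.

It remains to prove the lower bound. Fix $0<\alpha<1$ and write
$\beta=1-\alpha$. The real space $L_p(\Omega_\alpha)$ is isometric to $\ell_p^2$,
so it embeds in $X$. In this space, take
\[
 x=1,\qquad y=1+\varepsilon z,\qquad z=(\alpha^{1-q},-\beta^{1-q}).
\]
Since $\|y\|=1+\varepsilon\E z+o(\varepsilon)$, we have
$y/\|y\|-x=\varepsilon(z-\E z)+o(\varepsilon)$. Letting $\varepsilon\to0$ gives
\[
 \DW(X)\geq2\,\frac{\|z-\E z\|}{\|z\|}.
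\]
Put $\Sigma=\alpha^{1-q}+\beta^{1-q}$. Then $\|z\|^p=\Sigma$ and
$z-\E z=\Sigma\,(\beta,-\alpha)$. Consequently,
\[
 \frac{\|z-\E z\|}{\|z\|}=N_\alpha\Sigma^{1/q}
 =\bigl(\alpha^{p-1}+\beta^{p-1}\bigr)^{1/p}
  \bigl(\alpha^{q-1}+\beta^{q-1}\bigr)^{1/q}.
\]
The supremum of this expression over $\alpha$ is $C_p$.
\end{proof}

\section{Inequalities for orthogonal vectors in \texorpdfstring{$L_p$}{Lp}}
\label{sec:orthogonal}

\subsection{The sharp orthogonal inequality}
In a real $L_p$-space, the convex function $t\mapsto\|x+ty\|^p$ has derivative
$p\int\phi(x)y$ at zero. Hence $x\perp y$ if and only if $\int\phi(x)y=0$. The
correction term of integral zero is now a multiple of $\phi(x)y$. For $\tau>0$,
define
\[
 m_p(\tau)=\inf_{0<\alpha<1}\|1+\tau\xi_\alpha\|_{L_p(\Omega_\alpha)}.
\]

\begin{restatable}{lemma}{Minorant}\label{lem:minorant}
Let $\tau>0$. The infimum defining $m_p(\tau)$ is attained. Moreover, there are
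$c_0\in\R$, $c_1>0$, and $c_2\leq1$ such that $c_0+c_2\tau^p=m_p(\tau)^p$ and
\[
 |1+s|^p\geq c_0+c_1s+c_2|s|^p,\qquad s\in\R.
\]
\end{restatable}

We postpone the proof to Appendix~\ref{app:minorant}. Note that
$\kappa_p=m_p(1)$, and that $\kappa_p>1$ by the strict form of Jensen's
inequality.

Let $x,y$ belong to a real $L_p$-space. The lemma gives
\[
 |x+y|^p\geq c_0|x|^p+c_1\phi(x)y+c_2|y|^p
\]
pointwise. Indeed, where $x\neq0$ we take $s=y/x$, and where $x=0$ we use
$c_2\leq1$. After integration,
\begin{equation}\label{eq:orth-integrated}
 \|x+y\|^p\geq c_0\|x\|^p+c_1\int\phi(x)y+c_2\|y\|^p.
\end{equation}

\begin{prop}\label{prop:orth}
Let $X$ be a standard $p$-space and let $\tau>0$. Then
\[
 \min\bigl\{\|x+y\|:\ x,y\in X,\ \|x\|=1,\ \|y\|=\tau,\ x\perp y\bigr\}
 =m_p(\tau).
\]
\end{prop}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:planes} and
\eqref{eq:orth-integrated}, whose middle term vanishes. Equality holds for $x=1$
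and $y=\tau\xi_\alpha$ in $L_p(\Omega_\alpha)\subset X$, where $\alpha$ attains
the infimum defining $m_p(\tau)$.
\end{proof}

\subsection{The Lifshitz constant}

\begin{lemma}\label{lem:shift}
Let $X$ be a standard $p$-space and let $1<b<\kappa_p$. There are $a\in(1,b]$ and
$\varepsilon\in(0,1)$ such that, for all $e,w\in X$,
\[
 \|e\|=1,\quad\|w\|\leq a,\quad\|w-e\|\leq b
 \qquad\Longrightarrow\qquad\|w-\varepsilon e\|\leq1.
\]
\end{lemma}

\begin{proof}
Take $c_0,c_1,c_2$ from Lemma~\ref{lem:minorant} with $\tau=1$, so that
$c_0+c_2=\kappa_p^p>b^p$. Set $a=(1+\varepsilon^2)^{1/p}$. Choose $\varepsilon$
so small that $a\leq b$ and
\begin{equation}\label{eq:choice}
 c_0\rho^p-c_1\varepsilon+c_2(1-\varepsilon)^p>b^p
 \qquad\text{for all }\rho\in[1,a+\varepsilon].
\end{equation}
By Lemma~\ref{lem:planes}, we may regard $e$ and $w$ as elements of a real
$L_p$-space. Put $v=w-\varepsilon e$ and suppose that $\|v\|>1$. Convexity gives
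\[
 1+\varepsilon^2\geq\|v+\varepsilon e\|^p
 \geq\|v\|^p+p\varepsilon\int\phi(v)e,
\]
and hence $\int\phi(v)e\leq\varepsilon$. We now apply
\eqref{eq:orth-integrated} to $v$ and $-(1-\varepsilon)e$. Since $c_1>0$, we obtain
\[
 b^p\geq\|w-e\|^p\geq c_0\|v\|^p-c_1\varepsilon+c_2(1-\varepsilon)^p.
\]
As $1<\|v\|\leq a+\varepsilon$, this contradicts \eqref{eq:choice}.
\end{proof}

\LifThm*

\begin{proof}
We first show that $\kappa(K)\geq\kappa_p$ for every nonempty convex set
$K\subset X$. Fix $1<b<\kappa_p$, and take $a$ and $\varepsilon$ from
Lemma~\ref{lem:shift}. Let $x,y\in K$ with $\|x-y\|>r>0$. Set
\[
 d=\frac{\|x-y\|}{r}>1,\qquad e=\frac{x-y}{\|x-y\|},\qquad z=y+\varepsilon re.
\]
The point $z$ lies on the segment $[x,y]$, and so it belongs to $K$. Let
$\zeta\in B(x,br)\cap B(y,ar)$ and put $w=(\zeta-y)/r$. Then $\|w\|\leq a\leq b$
and $\|w-de\|\leq b$. Since
\[
 w-e=\Bigl(1-\frac1d\Bigr)w+\frac1d(w-de),
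\]
we also have $\|w-e\|\leq b$. Lemma~\ref{lem:shift} gives $\|\zeta-z\|\leq r$.
Thus \eqref{eq:lens} holds, and $b$ is admissible for $K$.

For the reverse inequality, let $K$ be either $X$ or the closed ball of radius
$4$ centered at the origin. Fix $b>\kappa_p$ and $a>1$. We show that
\eqref{eq:lens} fails in $K$ for a suitable choice of $x,y,r$.

Denote the two values of $\xi_\alpha$ by $\xi_+>0$ and $\xi_-<0$, and set
\[
 \omega(\alpha)=\alpha\,\xi_+^p
 =\frac{(1-\alpha)^{p-1}}{\alpha^{p-1}+(1-\alpha)^{p-1}}.
\]
Then $1-\omega(\alpha)=(1-\alpha)|\xi_-|^p$. The map $\omega$ is a homeomorphism
of $(0,1)$. By continuity, we can therefore choose $\alpha$ such that
$\|1+\xi_\alpha\|<b$ and $\omega(\alpha)=k/n$ is rational.

Let $E$ be the real $L_p$-space of the uniform probability measure on
$\mathbb Z/n\mathbb Z$. By Lemma~\ref{lem:planes}, we may identify $E$ with the
range of a contractive real-linear projection $P$ on $X$. Let $e\in E$ be the
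constant function $1$. Let $u\in E$ equal $1/\xi_+$ at $k$ points and $1/\xi_-$
at the other $n-k$ points. For every $c\in\R$,
\[
 \|u+ce\|^p=\alpha|1+c\xi_+|^p+(1-\alpha)|1+c\xi_-|^p=\|1+c\xi_\alpha\|^p.
\]
In particular,
\begin{equation}\label{eq:u}
 \|u\|=1,\qquad\|u+e\|<b,\qquad\|u+ce\|\geq1\quad\text{for all }c\in\R.
\end{equation}

Choose $1<\rho\leq\min\{a,2\}$ with $\rho\|u+e\|\leq b$. Denote the cyclic shifts
of $u$ by $u_0=u,u_1,\ldots,u_{n-1}$, and set
\[
 x=0,\qquad y=\rho e,\qquad r=1,\qquad w_j=\rho(e+u_j).
\]
All these points belong to $K$. We have $\|x-y\|>r$, and each $w_j$ lies in
$B(x,b)\cap B(y,a)$.

Suppose that some $z\in K$ satisfies $\|w_j-z\|\leq1$ for every $j$. Then
$\|w_j-Pz\|\leq1$ for every $j$. The shifts are isometries of $E$, so $w_0$ is
within distance $1$ of every shift of $Pz$. Averaging these shifts, we find
$c\in\R$ with $\|w_0-ce\|\leq1$. However, \eqref{eq:u} gives
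\[
 \|w_0-ce\|=\rho\,\|u+(1-c/\rho)e\|\geq\rho>1.
\]
This contradiction shows that $b$ is not admissible. Hence
$\kappa(K)\leq\kappa_p$ for both choices of $K$, and the theorem follows.
\end{proof}

\subsection{The rectangular constant}

\RectThm*

\begin{proof}
By homogeneity and Proposition~\ref{prop:orth},
\[
 \mu(X)=\sup_{0<\alpha<1}\ \sup_{\tau\geq0}\frac{1+\tau}{\|1+\tau\xi_\alpha\|}.
\]
The variables $-\xi_\alpha$ and $\xi_{1-\alpha}$ have the same law, and
$|s+\tau|\leq|s|+|\tau|$. We may therefore enlarge the inner supremum without
changing the result:
\[
 \mu(X)=\sup_{0<\alpha<1}\ \sup_{(s,\tau)\in\R^2\setminus\{0\}}
 \frac{|s+\tau|}{\|s+\tau\xi_\alpha\|}.
\]
The inner supremum is now the norm of the functional
$s+\tau\xi_\alpha\mapsto s+\tau$ on $L_p(\Omega_\alpha)$. In coordinates, this
functional is
\[
 (z_1,z_2)\longmapsto\E z+N_\alpha(z_1-z_2)
 =(\alpha+N_\alpha)z_1+(1-\alpha-N_\alpha)z_2.
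\]
By $L_p$--$L_q$ duality, its norm is the expression in the statement.
\end{proof}

\appendix
\section{The scalar minorant}\label{app:minorant}

The argument below combines the standard duality method for moment problems
(see \cite{Kem}) with a count of contact points. Minorants of this form with
$c_0=1$ and $c_1=p$ underlie the estimates of Lim \cite{Lim}. Here the
coefficients are allowed to depend on $\tau$.

\Minorant*

\begin{proof}
For $p=2$, take $(c_0,c_1,c_2)=(1,2,1)$ and note that
$\|1+\tau\xi_\alpha\|^2=1+\tau^2$ for every $\alpha$. Assume that $p\neq2$.

\smallskip\noindent\textbf{Step 1: the coefficients.}
For $w\geq0$, let $V(w)$ be the infimum of $\E|1+\xi|^p$ over all finitely valued
real random variables with $\E\xi=0$ and $\E|\xi|^p=w$. The function $V$ is
finite and nonnegative. It is convex, as one sees by mixing laws. Let $c_2$ be a
subgradient of $V$ at $\tau^p$, and put $c_0=V(\tau^p)-c_2\tau^p$. Then every
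finitely valued centered $\xi$ satisfies
\begin{equation}\label{eq:dual}
 \E\bigl(|1+\xi|^p-c_2|\xi|^p\bigr)\geq c_0.
\end{equation}

We claim that $c_2<1$. The centered variable $\eta=(1-\alpha,-\alpha)$ on
$\Omega_\alpha$ satisfies
\[
 \E\phi(\eta)=\alpha(1-\alpha)\bigl((1-\alpha)^{p-2}-\alpha^{p-2}\bigr).
\]
Since $p\neq2$, this is negative for a suitable $\alpha$. If $c_2\geq1$, then
\eqref{eq:dual} applied to $R\eta$ gives
\[
 c_0\leq\E\bigl(|1+R\eta|^p-|R\eta|^p\bigr)
 =R^{p-1}\bigl(p\,\E\phi(\eta)+o(1)\bigr),\qquad R\to\infty.
\]
The right-hand side tends to $-\infty$, which is impossible.

Let $f(s)=|1+s|^p-c_2|s|^p-c_0$. We apply \eqref{eq:dual} to $\xi=0$ and to the
centered variable with values $-r<0<s$. This gives
\[
 f(0)\geq0\qquad\text{and}\qquad-\frac{f(-r)}{r}\leq\frac{f(s)}{s}
 \quad\text{for all }r,s>0.
\]
Choose $c_1$ between the supremum over $r$ of the left quotient and the infimum
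over $s$ of the right quotient. Then
\[
 D(s):=|1+s|^p-c_0-c_1s-c_2|s|^p\geq0,\qquad s\in\R.
\]

\smallskip\noindent\textbf{Step 2: the function $D$ has at most two zeros.}
The derivative $D'(s)=p\phi(1+s)-pc_2\phi(s)-c_1$ is continuous. If $c_2\leq0$,
it is strictly increasing. If $0<c_2<1$ and $s\notin\{-1,0\}$, then
\[
 D''(s)=p(p-1)\bigl(|1+s|^{p-2}-c_2|s|^{p-2}\bigr)
\]
has the same sign as
\[
 (p-2)\bigl((1+s)^2-c_2^{2/(p-2)}s^2\bigr).
\]
This is a nonzero polynomial of degree at most two. Its roots divide $\R$ into at
most three closed intervals, on each of which $D'$ is strictly monotone. In all
cases, $D'$ has at most three zeros.

Every zero of $D$ is a minimum point of $D$, and hence a zero of $D'$. Three
zeros of $D$ would therefore produce five zeros of $D'$, by Rolle's theorem. So
$D$ has at most two zeros.

\smallskip\noindent\textbf{Step 3: the extremal law.}
Let $(\zeta_n)$ be a minimizing sequence for $V(\tau^p)$. Then
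$\E D(\zeta_n)\to0$. Since $c_2<1$, there are $c,R>0$ such that
$D(s)\geq c|s|^p$ for $|s|\geq R$. It follows that
\[
 \E\bigl(|\zeta_n|^p\,1_{\{|\zeta_n|\geq R\}}\bigr)\longrightarrow0,
\]
so the variables $|\zeta_n|^p$ are uniformly integrable. A subsequence thus
converges in law to a variable $\zeta$ with
\[
 \E\zeta=0,\qquad\E|\zeta|^p=\tau^p,\qquad\E D(\zeta)=0.
\]
By Step 2, $\zeta$ takes at most two values. Being centered and nonzero, it takes
one positive and one negative value. It therefore has the law of
$\tau\xi_\alpha$ for some $\alpha$, and
\[
 m_p(\tau)^p\leq\E|1+\zeta|^p=c_0+c_2\tau^p=V(\tau^p)\leq m_p(\tau)^p.
\]
This proves that the infimum is attained and that $c_0+c_2\tau^p=m_p(\tau)^p$.

Finally, let $s_+$ be the positive value of $\zeta$. Since $D'(s_+)=0$ and
$c_2<1$,
\[
 c_1=p\bigl((1+s_+)^{p-1}-c_2s_+^{p-1}\bigr)>0.\qedhere
\]
\end{proof}

\section*{Credits and AI disclosure}

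The cancelling correction term is taken from \cite{FMNZ}. The constant $C_p$ and
its two-point extremals are due to Franchetti \cite{Fra}. The statements for
Schatten classes depend on Hein\"avaara's embedding theorem \cite{Hei}. This
paper was written by an AI system.

\end{document}
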